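\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{indentfirst,amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator\dive{div}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\ep{\varepsilon}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand\ddt{\frac{\mathrm{d}}{\mathrm{d}t}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Doi model for dilute rod suspensions: steady and time-periodic flows for arbitrarily large forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Doi model couples the incompressible Navier-Stokes equations with a Smoluchowski equation on the sphere and has no diffusion in the space variable. We prove that, on a bounded domain in dimension two or three, it has a steady weak solution for every steady force and a time-periodic weak solution for every time-periodic force. The Reynolds and Weissenberg numbers are arbitrary. We only assume an explicit bound on the concentration, which is independent of the domain and of the data and which slender rods satisfy throughout the dilute regime. The main step is to show that the Smoluchowski equation forgets its initial state at a rate independent of the flow.
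\end{abstract}

\section{Introduction}

In the kinetic theory of Kirkwood and Doi, a solution of stiff polymers is described by the distribution of the orientations of its molecules, see \cite{DE86}. The velocity gradient aligns the rods, rotational Brownian motion disorders them, and their alignment exerts an elastic stress on the solvent. Most experiments on such liquids are run in a steady or oscillatory regime, and the interesting effects appear when the flow is fast compared with the relaxation of the rods. For a Newtonian fluid, steady flows \cite{Ler33} and time-periodic flows \cite{Yud60,Pro63} exist whatever the size of the force. We ask whether this remains true for the suspension.

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded open set, and let $S$ be the unit sphere of $\R^d$ with its uniform probability measure $\mathrm{d}n$. The unknowns are the velocity $u(t,x)$, the pressure $p(t,x)$ and the orientation density $\psi(t,x,n)$, $n\in S$. They satisfy
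\begin{gather}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=G\dive Q(\psi)+f,\qquad\dive u=0,\label{ns}\\
\partial_t\psi+u\cdot\nabla_x\psi+\dive_n\bigl(b_{\kappa(u)}\psi\bigr)=D_r\Delta_n\psi,\label{smol}
\end{gather}
where
\begin{gather*}
Q(\psi)=\int_S\Bigl(n\otimes n-\frac{\operatorname{Id}}d\Bigr)\psi\ud n,\qquad
b_\kappa(n)=\kappa n-(n\cdot\kappa n)n,\\
\kappa(u)=\frac{\nabla u-(\nabla u)^t}2+\beta\,\frac{\nabla u+(\nabla u)^t}2 .
\end{gather*}
The two ends of a rod cannot be distinguished, so $\psi$ is an even probability density:
\begin{equation}\label{prob}
\psi\geq0,\qquad\int_S\psi\ud n=1,\qquad\psi(t,x,-n)=\psi(t,x,n).
\end{equation}
On the walls we prescribe
\begin{equation}\label{bc}
u\bigl|_{\partial\Omega}=g.
\end{equation}
We allow two situations. Either $g=0$, and then no regularity of $\Omega$ is needed, or $\Omega$ is smooth and $g$ is any smooth time-independent vector field tangent to $\partial\Omega$.

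The constants $\nu>0$ and $D_r>0$ are the viscosity of the solvent and the rotational diffusivity. The shape factor $\beta\in[-1,1]$ equals $1$ for slender rods. The elastic modulus $G$ is positive for passive particles, but its sign will play no role. As in \cite{Con05,OT08}, the stress of the particles is the elastic one. The Weissenberg number is the typical size of $|\nabla u|/D_r$.

The initial value problem for this model is well understood. Global weak solutions were constructed in \cite{LM07}. Solutions remain regular for Stokes flow in dimension three \cite{Con05,OT08} and for Navier-Stokes flow in dimension two \cite{CM08,CS10}. These proofs propagate the compactness or the regularity of the initial density, and the steady and periodic problems have no initial density. For the latter problems, the results on viscoelastic fluids that we know of are of the following kinds.
\begin{itemize}
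\item For small regular forces there are steady solutions of the differential models \cite{Ren85} and of the integral models \cite{Chu11}, and periodic solutions of the Oldroyd model \cite{GS90}.
\item If a spatial diffusion is added to the stress equation, the corotational Oldroyd model has steady solutions for all forces \cite{CM13}. The other Oldroyd models are treated there under a smallness condition.
\item If the flow is given and homogeneous, the kinetic equation can be studied alone. See \cite{CP09} for its steady states in the case of dumbbells and \cite{LZ06} for tumbling solutions in the case of rods.
\end{itemize}

Here we solve the coupled problem, without spatial diffusion and for data of any size. Our only hypothesis is
\begin{equation}\label{cond}
|G|\leq\nu D_r .
\end{equation}
It bears on the liquid and not on the flow. For $c$ rods of length $\ell$ and diameter $a$ per unit volume, the formulas of \cite[Chapter 8]{DE86} give
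\begin{equation*}
\frac G{\nu D_r}=\frac{\pi c\ell^3}{\log(\ell/a)-0.8}\cdot
\end{equation*}
Thus, as soon as $\ell/a\geq52$, condition \eqref{cond} holds in the whole dilute range $c\ell^3\leq1$. Weak solutions are defined in Section \ref{notations}.

\begin{theorem}[steady case]\label{thsteady}
Assume \eqref{cond}. For every $f\in H^{-1}(\Omega)$ and every $g$ as above, problem \eqref{ns}--\eqref{bc} has a time-independent weak solution such that
\begin{equation*}
u\in H^1(\Omega)\qquad\text{and}\qquad\sqrt\psi\in L^2(\Omega;H^1(S)).
\end{equation*}
\end{theorem}

The same hypothesis suffices for forces which oscillate in time, whatever their period.

\begin{theorem}[periodic case]\label{thper}
Assume \eqref{cond}, let $T>0$ and set $\T=\R/T\mathbb{Z}$. For every $f\in L^2(\T;H^{-1}(\Omega))$ and every $g$ as above, problem \eqref{ns}--\eqref{bc} has a $T$-periodic weak solution such that
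\begin{equation*}
u\in L^\infty(\T;L^2(\Omega))\cap L^2(\T;H^1(\Omega))\qquad\text{and}\qquad\sqrt\psi\in L^2(\T\times\Omega;H^1(S)).
\end{equation*}
\end{theorem}

To our knowledge, these are the first large-data existence theorems for steady or periodic flows of a kinetic polymer model with the full drag term and no spatial diffusion.

Since $Q(\psi)$ is bounded, a priori estimates are easy. The difficulty is to exclude oscillations of the stress in $x$. This amounts to showing that $\psi$ depends on the past values of $\nabla u$ along a particle path with a Lipschitz constant which does not grow with the size of $\nabla u$. The key is the following property of the equation
\begin{equation}\label{fp}
\partial_t\psi+\dive_n\bigl(b_{\kappa(t)}\psi\bigr)=D_r\Delta_n\psi .
\end{equation}

\begin{theorem}[fading memory]\label{thmix}
Let $d\geq2$ and let $\kappa:\R_+\to\R^{d\times d}$ be any smooth function. If $\psi_1$ and $\psi_2$ are smooth solutions of \eqref{fp} whose initial data are even probability densities, then
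\begin{equation*}
\|\psi_1(t)-\psi_2(t)\|_{L^1(S)}\leq20\,e^{-4D_rt/3}\,\|\psi_1(0)-\psi_2(0)\|_{L^1(S)}\qquad\forall t\geq0 .
\end{equation*}
\end{theorem}

The constants depend neither on $\kappa$ nor on $d$, whereas those given by the parabolic Harnack inequality degenerate as $\kappa$ becomes large. Estimates of a related nature are known for the Lyapunov exponents of an arbitrary sequence of matrices perturbed by noise \cite{AFGQ23,BDQ25}. They require a bound on the norms of the matrices, and no such bound is available here.

Section \ref{notations} sets up the weak formulation. In Section \ref{mixing} we prove Theorem \ref{thmix} and deduce the Lipschitz estimate. In Section \ref{density} we solve \eqref{smol} for a given Sobolev velocity. Approximate solutions are built in Section \ref{approx}, and Section \ref{compact} contains the passage to the limit which proves Theorems \ref{thsteady} and \ref{thper}. We close with some comments on the hypotheses.

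\section{Notations and weak formulation}\label{notations}

We measure time in units of $1/D_r$. This replaces $u$, $\nu$ and $G$ by $u/D_r$, $\nu/D_r$ and $G/D_r^2$, so from now on
\begin{equation*}
D_r=1\qquad\text{and}\qquad|G|\leq\nu .
\end{equation*}
We write $(\nabla u)_{ij}=\partial_ju_i$ and use the Euclidean norm on matrices. Then $|b_\kappa|\leq|\kappa|$, $|\kappa(u)|\leq|\nabla u|$ and $|Q(\psi)|\leq1$. We denote by $\cP\subset L^1(S)$ the set of even probability densities, and we put
\begin{equation*}
\rho(t)=\min\bigl(1,20e^{-4t/3}\bigr),\qquad\cO=\T\times\Omega .
\end{equation*}
A point of $\cO$ is written $z=(t,x)$. In the steady case we take $T=1$ and regard all functions as constant in time.

Let $\mathcal V$ be the space of smooth divergence free vector fields with compact support in $\Omega$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. The Stokes operator $A$ is the self-adjoint operator on $H$ associated with the form $\int_\Omega\nabla v:\nabla w$ on $V$. It has compact inverse and $\|A^{1/2}v\|_{L^2}=\|\nabla v\|_{L^2}$. Let $H_k$ be the span of its first $k$ eigenfunctions and $P_k$ the orthogonal projection onto $H_k$. On each of the spaces $V$, $H$ and $V'$, the operators $P_k$ have norm one and converge strongly to the identity. The periodic solution of $\partial_tv+\nu Av=h$ is
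\begin{equation}\label{resolvent}
\cR h(t)=\int_0^\infty e^{-\nu sA}h(t-s)\ud s ,
\end{equation}
and $\cR$ is bounded from $L^2(\T;V')$ to $L^2(\T;V)$.

If $g=0$ we set $U=0$. Otherwise, $g$ has zero flux through each component of $\partial\Omega$, and Hopf's lemma (see \cite[Chapter II and Appendix I]{Tem79}) provides a divergence free $U\in C^\infty(\overline\Omega)$ equal to $g$ on $\partial\Omega$ and such that
\begin{equation}\label{hopf}
\Bigl|\int_\Omega(v\cdot\nabla U)\cdot v\Bigr|\leq\frac\nu2\|\nabla v\|^2_{L^2(\Omega)}\qquad\forall v\in V .
\end{equation}
Let $\cU=U+L^2(\T;V)$. We denote by $\cU_0$ the dense subset of those $u$ for which $u-U$ is a finite sum of terms $a(t)\varphi(x)$ with $a\in C^\infty(\T)$ and $\varphi\in\mathcal V$.

A \emph{weak solution} is a couple $(u,\psi)$ such that $u\in\cU\cap L^\infty(\T;L^2(\Omega))$, $\psi:\cO\to\cP$ is measurable, and
\begin{gather}
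\int_\cO\bigl[-u\cdot\partial_t\varphi+(u\cdot\nabla u)\cdot\varphi+\bigl(\nu\nabla u+GQ(\psi)\bigr):\nabla\varphi\bigr]\ud z=\int_\T\langle f,\varphi\rangle\ud t,\label{weakns}\\
\int_\cO\int_S\psi\bigl(\partial_t\phi+u\cdot\nabla_x\phi+b_{\kappa(u)}\cdot\nabla_n\phi+\Delta_n\phi\bigr)\ud n\ud z=0\label{weaksmol}
\end{gather}
for all $\varphi\in C^1(\T;V)$ and all $\phi\in C^\infty(\T\times\R^d\times S)$.

\section{Uniform estimates for the Smoluchowski equation}\label{mixing}

\paragraph{\large The equation on the circle.} We first work on the projective line $\mathbb{P}=\R/\pi\mathbb{Z}$, where the drift is an infinitesimal M\"obius transformation. We shall measure the distance between two densities by a quantity which is invariant under these transformations, so that the drift drops out of its evolution. It is built on the determinant of Karlin and McGregor \cite{KM59}, and we bound it by the method of Nash \cite{Nas58}.

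\begin{lemma}\label{circle}
Let $b(t,\theta)=a_0(t)+a_1(t)\cos2\theta+a_2(t)\sin2\theta$ with continuous coefficients. Let $\psi_1,\psi_2$ be positive classical solutions of
\begin{equation}\label{fpcircle}
\partial_t\psi+\partial_\theta(b\psi)=\partial_\theta^2\psi\qquad\text{on }(0,\infty)\times\mathbb{P}
\end{equation}
with $\int_{\mathbb P}\psi_i\ud\theta=1$. Then $\|\psi_1(t)-\psi_2(t)\|_{L^1(\mathbb P)}\leq2\rho(t)$ for all $t>0$.
\end{lemma}

\begin{proof}
For $(\theta,\eta)\in\mathbb{P}^2$ we set
\begin{equation*}
q=\psi_1(\theta)\psi_2(\eta)-\psi_1(\eta)\psi_2(\theta),\qquad\omega=|\sin(\theta-\eta)|,\qquad B=\bigl(b(\theta),b(\eta)\bigr).
\end{equation*}
Then $\partial_tq+\dive(Bq)=\Delta q$, the function $q$ vanishes on the diagonal, and $\iint|q|\leq2$. We define
\begin{equation*}
N=\iint|q|^{3/2}\omega\qquad\text{and}\qquad J=\iint_{\{q\neq0\}}|q|^{-1/2}|\nabla q|^2\omega .
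\end{equation*}

\emph{Decay of $N$.} Each of the functions $1$, $\cos2\theta$ and $\sin2\theta$ satisfies
\begin{equation*}
\bigl(b(\theta)-b(\eta)\bigr)\cot(\theta-\eta)=\tfrac12\bigl(b'(\theta)+b'(\eta)\bigr).
\end{equation*}
Therefore, off the diagonal,
\begin{equation}\label{mobius}
B\cdot\nabla\omega=\tfrac12\,\omega\dive B\qquad\text{and}\qquad\Delta\omega=-2\omega .
\end{equation}
Let $\Phi_\ep(s)=(s^2+\ep^2)^{3/4}-\ep^{3/2}$, which is a convex function. We multiply the equation of $q$ by $\Phi_\ep'(q)\omega$ and integrate by parts. The diagonal gives no contribution because $\omega$ and $\Phi_\ep(q)$ both vanish there. Using \eqref{mobius} we get
\begin{multline*}
\ddt\iint\Phi_\ep(q)\omega+2\iint\Phi_\ep(q)\omega+\iint\Phi_\ep''(q)|\nabla q|^2\omega\\
=\iint\Bigl(\frac32\Phi_\ep(q)-q\Phi_\ep'(q)\Bigr)\omega\dive B .
\end{multline*}
As $\ep\to0$, the right-hand side tends to zero locally uniformly in $t>0$. By Fatou's lemma,
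\begin{equation}\label{decayN}
N(t_2)+\int_{t_1}^{t_2}\Bigl(2N+\frac34J\Bigr)\ud t\leq N(t_1)\qquad\text{for }0<t_1<t_2 .
\end{equation}

\emph{A bound independent of the data.} The function $F=|q|^{5/4}\omega^{3/2}$ is of class $C^1$ and its gradient vanishes where $q=0$. Elsewhere,
\begin{align*}
|\partial_\theta F|&\leq|q|^{1/2}\omega^{1/2}\Bigl(\frac54|q|^{-1/4}|\partial_\theta q|\,|\sin(\theta-\eta)|+\frac32|q|^{3/4}|\cos(\theta-\eta)|\Bigr)\\
&\leq|q|^{1/2}\Bigl(\frac{25}{16}|q|^{-1/2}|\partial_\theta q|^2\omega+\frac94|q|^{3/2}\omega\Bigr)^{1/2},
\end{align*}
and the same holds for $\partial_\eta F$. Since $F$ vanishes on the diagonal, we have $\sup_\theta F\leq\frac12\int|\partial_\theta F|\ud\theta$ and $\sup_\eta F\leq\frac12\int|\partial_\eta F|\ud\eta$. The Cauchy-Schwarz inequality and the bound $\iint|q|\leq2$ now give
\begin{equation*}
\iint F^2\leq\frac18\Bigl[\Bigl(\iint|\partial_\theta F|\Bigr)^2+\Bigl(\iint|\partial_\eta F|\Bigr)^2\Bigr]\leq\frac14\Bigl(\frac{25}{16}J+\frac92N\Bigr).
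\end{equation*}
As $|q|^{3/2}\omega=|q|^{2/3}F^{2/3}$, H\"older's inequality yields
\begin{equation*}
N^3\leq4\iint F^2\leq\frac94\Bigl(2N+\frac34J\Bigr).
\end{equation*}
The function $N$ is of class $C^1$, so \eqref{decayN} implies both $N'\leq-\frac49N^3$ and $N'\leq-2N$. The first inequality gives $N(t)^2\leq\frac9{8t}$. Using it at $t=\frac14$, and the second one afterwards, we find
\begin{equation}\label{boundN}
N(t)^2\leq\frac{9e}2\,e^{-4t}\qquad\forall t\geq\frac14 .
\end{equation}

\emph{From $N$ to the $L^1$ distance.} Fix $t>0$ and set $\mu=\psi_2\ud\theta$, $h=\psi_1/\psi_2$. We cut $\mathbb P$ into three arcs $\alpha_1,\alpha_2,\alpha_3$ with $\mu(\alpha_j)=\frac13$. The group $SL_2(\R)$ acts transitively on the positively ordered triples of $\mathbb P$, so some element $\gamma$ of this group maps the $\alpha_j$ onto three arcs of length $\frac\pi3$. We put
\begin{equation*}
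\alpha_j^*=\gamma^{-1}\Bigl(\gamma(\alpha_j)+\frac\pi2\Bigr)\qquad\text{and}\qquad\Gamma=\bigcup_{j=1}^3\alpha_j^*\times\alpha_j .
\end{equation*}
The arcs $\alpha_j^*$ form a partition of $\mathbb P$, and $\alpha_j^*\cap\alpha_j=\emptyset$. The measure $\omega^{-2}\ud\theta\ud\eta$ is invariant under $\gamma$ because
\begin{equation*}
\sin^2\bigl(\gamma(\theta)-\gamma(\eta)\bigr)=\gamma'(\theta)\gamma'(\eta)\sin^2(\theta-\eta).
\end{equation*}
Hence
\begin{equation*}
\iint_\Gamma\omega^{-2}=3\int_0^{\pi/3}\int_{\pi/2}^{5\pi/6}\frac{\mathrm{d}\theta\ud\eta}{\sin^2(\theta-\eta)}=3\log4 ,
\end{equation*}
and by H\"older's inequality
\begin{equation}\label{qGamma}
\iint_\Gamma|q|\leq(3\log4)^{1/3}N^{2/3}.
\end{equation}

Let $h_j=3\int_{\alpha_j}h\ud\mu$, the arcs being numbered so that $h_1\leq h_2\leq h_3$. Let $\widetilde h$ be the function equal to $h_j$ on $\alpha_j^*$, and let $\delta=\int|h-\widetilde h|\ud\mu$. Since $q=(h(\theta)-h(\eta))\psi_2(\theta)\psi_2(\eta)$, we have
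\begin{equation*}
\delta\leq3\iint_\Gamma|q| .
\end{equation*}
On $\alpha_3$ we have $\widetilde h\leq h_2$, and on $\alpha_1$ we have $\widetilde h\geq h_2$. It follows that
\begin{equation*}
\frac{h_3-h_1}3\leq\int_{\alpha_3}(h-\widetilde h)\ud\mu+\int_{\alpha_1}(\widetilde h-h)\ud\mu\leq\delta .
\end{equation*}
Let $m=\int\widetilde h\ud\mu$. Then $|m-1|\leq\delta$. Moreover $\int|\widetilde h-m|\ud\mu\leq\frac32\delta$, because the standard deviation of a function is at most half its oscillation. Consequently
\begin{equation*}
\|\psi_1-\psi_2\|_{L^1(\mathbb P)}=\int|h-1|\ud\mu\leq\frac72\,\delta\leq\frac{21}2\iint_\Gamma|q| .
\end{equation*}
For $t\geq\frac14$, relations \eqref{boundN} and \eqref{qGamma} bound the right-hand side by
\begin{equation*}
\frac{21}2\Bigl(\frac{27e}2\log4\Bigr)^{1/3}e^{-4t/3}\leq40\,e^{-4t/3}.
\end{equation*}
The left-hand side never exceeds $2$, and $\rho(t)=1$ for $t\leq\frac14$. The lemma follows.
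\end{proof}

\paragraph{\large Reduction to the circle.} Two directions always lie in a common plane. We shall move two rods in such a way that they remain in the same random plane, and then condition on the motion of this plane.

\begin{proof}[Proof of Theorem \ref{thmix}]
Fix $t>0$ and a smooth even function $\phi_0$ on $S$ with $|\phi_0|\leq1$. Let $\phi$ solve the backward equation
\begin{equation}\label{back}
\partial_r\phi+b_{\kappa(r)}\cdot\nabla_n\phi+\Delta_n\phi=0
\end{equation}
on $[0,t]\times S$, with $\phi(t)=\phi_0$. We claim that
\begin{equation}\label{osc}
|\phi(0,m_1)-\phi(0,m_2)|\leq2\rho(t)\qquad\forall m_1,m_2\in S .
\end{equation}

Let $(e_i)$ be the canonical basis. For $i<j$ let $L_{ij}=e_j\otimes e_i-e_i\otimes e_j$, and let $W_{ij}$ be independent Brownian motions. We set $\xi(\theta)=e^{\theta L_{12}}e_1=e_1\cos\theta+e_2\sin\theta$. For $E\in SO(d)$ we put $M(r,E)=E^t\kappa(r)E$, and we let $\Xi(r,E)$ be the skew-symmetric matrix defined by
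\begin{equation*}
\Xi_{ji}=-\Xi_{ij}=M_{ji}\quad\text{if }i\leq2<j,
\end{equation*}
its other entries being zero. Consider the Stratonovich system on $SO(d)\times\R$
\begin{align}
\mathrm{d}E&=E\,\Xi(r,E)\ud r+\sqrt2\sum_{i<j,\ j\geq3}EL_{ij}\circ\mathrm{d}W_{ij},\label{sdeE}\\
\mathrm{d}\theta&=\xi'(\theta)\cdot M(r,E)\xi(\theta)\ud r+\sqrt2\ud W_{12}.\label{sdetheta}
\end{align}
Its coefficients are smooth and periodic in $\theta$, so it has a unique global strong solution.

We compute the action of its generator on a function $\chi(n)$ of $n=E\xi(\theta)$. The vector $\Xi\xi$ is the component of $M\xi$ orthogonal to $e_1$ and $e_2$. The first-order part of the generator is therefore the derivative of $\chi$ along
\begin{equation*}
E\bigl(\Xi\xi+(\xi'\cdot M\xi)\xi'\bigr)=E\bigl(M\xi-(\xi\cdot M\xi)\xi\bigr)=b_\kappa(n).
\end{equation*}
The second-order part is
\begin{equation*}
\sum_{i<j}\frac{\mathrm{d}^2}{\mathrm{d}s^2}\Big|_{s=0}\chi\bigl(Ee^{sL_{ij}}\xi\bigr)=\Delta_n\chi(n),
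\end{equation*}
where the term $(i,j)=(1,2)$ comes from \eqref{sdetheta} and the others from \eqref{sdeE}. It\^o's formula and \eqref{back} give
\begin{equation}\label{ito}
\phi\bigl(0,E_0\xi(\theta_0)\bigr)=\mathbb{E}\,\phi_0\bigl(E_t\xi(\theta_t)\bigr).
\end{equation}

Choose $E_0$, $\theta_0^1$ and $\theta_0^2$ such that $m_i=E_0\xi(\theta_0^i)$. The process $E$ is the same for the two initial angles and it is independent of $W_{12}$. Conditionally on $E$, the two angles taken modulo $\pi$ are thus diffusions on $\mathbb P$ with the same drift. This drift has the form required in Lemma \ref{circle}, and its coefficients are H\"older continuous in time. By the classical theory of parabolic fundamental solutions \cite{Fri64}, the conditional laws of the two angles have densities which are positive classical solutions of \eqref{fpcircle}. Since $\phi_0$ is even, the function $\theta\mapsto\phi_0(E_t\xi(\theta))$ is $\pi$-periodic. Lemma \ref{circle} shows that its two conditional expectations differ by at most $2\rho(t)$. Together with \eqref{ito}, this proves \eqref{osc}.

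The function $\zeta=\psi_1-\psi_2$ has zero mean, so \eqref{osc} implies
\begin{equation*}
\int_S\phi_0\,\zeta(t)\ud n=\int_S\phi(0)\,\zeta(0)\ud n\leq\rho(t)\|\zeta(0)\|_{L^1(S)} .
\end{equation*}
Since $\zeta(t)$ is even, taking the supremum over $\phi_0$ gives
\begin{equation}\label{contraction}
\|\psi_1(t)-\psi_2(t)\|_{L^1(S)}\leq\rho(t)\|\psi_1(0)-\psi_2(0)\|_{L^1(S)},
\end{equation}
which proves the theorem.
\end{proof}

\paragraph{\large Dependence on the history of the flow.} For $j\geq0$ let $I_j=(-4j-4,-4j)$. We denote by $\cH$ the Banach space of functions $\kappa:(-\infty,0)\to\R^{d\times d}$ such that
\begin{equation*}
\|\kappa\|_\cH=\frac1{\sqrt2}\sum_{j\geq0}\rho(4j)\|\kappa\|_{L^2(I_j)}<\infty .
\end{equation*}
The functions which are smooth on $(-\infty,0]$ and vanish near $-\infty$ form a dense subspace $\cH_0$. For $\kappa\in\cH_0$ we let $\Psi[\kappa]\in\cP$ be the value at time $0$ of the solution of \eqref{fp} which equals $1$ near $-\infty$.

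\begin{lemma}\label{history}
The map $\Psi$ extends to a map from $\cH$ to $\cP$ such that
\begin{equation}\label{lip}
\|\Psi[\kappa_1]-\Psi[\kappa_2]\|_{L^1(S)}\leq\|\kappa_1-\kappa_2\|_\cH .
\end{equation}
Moreover, there is a constant $C=C(d)$ such that for every $R>0$
\begin{equation}\label{lone}
\bigl|Q(\Psi[\kappa_1])-Q(\Psi[\kappa_2])\bigr|\leq C\rho(R)+Ce^{C\|\kappa_1\|_{L^1(-R,0)}}\|\kappa_1-\kappa_2\|_{L^1(-R,0)} .
\end{equation}
\end{lemma}

\begin{proof}
By density it is enough to prove both inequalities on $\cH_0$. Let $\psi_1,\psi_2$ be the corresponding solutions, which are smooth and positive. Let $\sigma_j$ be the solution of \eqref{fp} with coefficient $\kappa_1$ which coincides with $\psi_2$ at time $-4j$. Then $\sigma_0(0)=\psi_2(0)$, and $\sigma_j=\psi_1$ for large $j$.

On $I_j$ we compare $\sigma=\sigma_{j+1}$ with $\psi_2$ by the usual relative entropy computation (see for instance \cite{BRS16}). With $\lambda=\log(\sigma/\psi_2)$,
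\begin{equation*}
\ddt\int_S\sigma\lambda\ud n=-\int_S\sigma|\nabla_n\lambda|^2\ud n+\int_S\sigma\,b_{\kappa_1-\kappa_2}\cdot\nabla_n\lambda\ud n\leq\frac14|\kappa_1-\kappa_2|^2 .
\end{equation*}
The entropy vanishes at time $-4j-4$. Pinsker's inequality $\|\sigma-\psi_2\|_{L^1}^2\leq2\int_S\sigma\lambda\ud n$ thus gives
\begin{equation*}
\|(\sigma_{j+1}-\sigma_j)(-4j)\|_{L^1(S)}\leq\frac1{\sqrt2}\|\kappa_1-\kappa_2\|_{L^2(I_j)} .
\end{equation*}
We apply \eqref{contraction} to $\sigma_{j+1}$ and $\sigma_j$ on $(-4j,0)$ and sum over $j$. This gives \eqref{lip}.

To prove \eqref{lone}, let $\phi$ solve \eqref{back} on $[-R,0]$ with coefficient $\kappa_1$, its value at time $0$ being an entry of the matrix $n\otimes n$. Then
\begin{multline*}
\int_S\phi(0)(\psi_1-\psi_2)(0)\ud n=\int_S\phi(-R)(\psi_1-\psi_2)(-R)\ud n\\
+\int_{-R}^0\int_S\psi_2\,b_{\kappa_1-\kappa_2}\cdot\nabla_n\phi\ud n\ud r .
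\end{multline*}
By \eqref{osc}, the first term on the right is at most $2\rho(R)$ in absolute value. Bochner's formula gives
\begin{equation*}
(\partial_r+b_{\kappa_1}\cdot\nabla_n+\Delta_n)|\nabla_n\phi|^2\geq-C|\kappa_1|\,|\nabla_n\phi|^2 ,
\end{equation*}
so the maximum principle implies $|\nabla_n\phi|\leq C\exp(C\|\kappa_1\|_{L^1(-R,0)})$. This bounds the second term.
\end{proof}

\section{Construction of the density for a given velocity}\label{density}

For $u\in\cU_0$ we denote by $Y^u_r:\cO\to\cO$, $r\in\R$, the flow of the vector field $(1,u)$. It preserves the Lebesgue measure. The next lemma is the stability theorem of DiPerna and Lions \cite{DL89}. We recall its proof by the method of Crippa and De Lellis \cite{CD08}.

\begin{lemma}\label{flow}
To every $u\in\cU$ one can associate a measurable map $(r,z)\mapsto Y^u_r(z)$ from $(-\infty,0)\times\cO$ to $\cO$, equal to the above flow if $u\in\cU_0$, with the following properties.
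\begin{itemize}
\item[(i)] For almost every $r$, the map $Y^u_r$ preserves the Lebesgue measure of $\cO$.
\item[(ii)] Assume that $u_k$ is bounded in $\cU$ and converges to $u$ in $L^1(\cO)$. If $K\in L^2(\cO)$ and $R>0$, then $K\circ Y^{u_k}\to K\circ Y^u$ in $L^2((-R,0)\times\cO)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u,u'\in\cU_0$. We extend them to $\R^d$ by a fixed smooth compactly supported extension of $U$. If $\mathcal M$ is the maximal function of $|\nabla u|$ in the variable $x$, then
\begin{equation*}
|u(t,x)-u(t,y)|\leq C|x-y|\bigl(\mathcal M(t,x)+\mathcal M(t,y)\bigr).
\end{equation*}
Let $\delta=\|u-u'\|_{L^1(\cO)}$, which we may assume positive. We get
\begin{equation*}
\Bigl|\frac{\mathrm d}{\mathrm dr}\log\Bigl(1+\frac{|Y^u_r-Y^{u'}_r|}\delta\Bigr)\Bigr|\leq C\mathcal M\circ Y^u_r+C\mathcal M\circ Y^{u'}_r+\frac{|u-u'|\circ Y^{u'}_r}\delta .
\end{equation*}
Since the flows preserve the measure and the maximal operator is bounded on $L^2$,
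\begin{equation*}
\int_\cO\log\Bigl(1+\frac{|Y^u_r-Y^{u'}_r|}\delta\Bigr)\ud z\leq C|r|\bigl(1+\|\nabla u\|_{L^2(\cO)}\bigr).
\end{equation*}
Hence, on bounded subsets of $\cU_0$, the map $u\mapsto Y^u$ is uniformly continuous from the $L^1$ distance to the convergence in measure on $(-R,0)\times\cO$. It extends to $\cU$ with the same property. We obtain (i) by passing to the limit along an almost everywhere convergent sequence of smooth flows. Property (ii) is clear if $K$ is continuous and compactly supported, and it follows for general $K$ by density and (i).
\end{proof}

Given $u\in\cU$ and a matrix field $K\in L^2(\cO)$, we feed $\Psi$ with the values of $K$ along the past trajectories of $u$:
\begin{equation*}
\Psi(u,K)(z)=\Psi\bigl[r\mapsto K(Y^u_r(z))\bigr].
\end{equation*}
By Lemma \ref{flow} (i) we have $\|K\circ Y^u\|_{L^2(I_j\times\cO)}=2\|K\|_{L^2(\cO)}$. Moreover
\begin{equation*}
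\sqrt2\sum_{j\geq0}\rho(4j)=\sqrt2\Bigl(1+\frac{20}{e^{16/3}-1}\Bigr)<\frac85 .
\end{equation*}
Minkowski's inequality shows that the history $r\mapsto K(Y^u_r(z))$ belongs to $\cH$ for almost every $z$, so the definition makes sense. Together with \eqref{lip} it also gives
\begin{equation}\label{key}
\|\Psi(u,K_1)-\Psi(u,K_2)\|_{L^2(\cO;L^1(S))}\leq\frac85\|K_1-K_2\|_{L^2(\cO)}
\end{equation}
for all $u\in\cU$ and $K_1,K_2\in L^2(\cO)$. The density associated with $u$ is
\begin{equation*}
\psi_u=\Psi(u,\kappa(u)).
\end{equation*}

\begin{proposition}\label{propdens}
The map $u\mapsto\psi_u$ is continuous from $\cU$ to $L^2(\cO;L^1(S))$. The couple $(u,\psi_u)$ satisfies \eqref{weaksmol} and
\begin{equation}\label{fisher}
\|\nabla_n\sqrt{\psi_u}\|_{L^2(\cO\times S)}\leq\frac12\|\nabla u\|_{L^2(\cO)} .
\end{equation}
If $u$ does not depend on time, neither does $\psi_u$.
\end{proposition}

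\begin{proof}
Let $u_k\to u$ in $\cU$ and $K=\kappa(u)$. By \eqref{key} and \eqref{lip},
\begin{multline*}
\|\psi_{u_k}-\psi_u\|_{L^2(\cO;L^1(S))}\leq\frac85\|\nabla(u_k-u)\|_{L^2(\cO)}\\
+\sum_{j\geq0}\rho(4j)\|K\circ Y^{u_k}-K\circ Y^u\|_{L^2(I_j\times\cO)} .
\end{multline*}
The series tends to zero by Lemma \ref{flow} and dominated convergence. This proves the continuity. It also implies $\sqrt{\psi_{u_k}}\to\sqrt{\psi_u}$ in $L^2(\cO\times S)$, so both \eqref{weaksmol} and \eqref{fisher} pass to the limit. Since a time-independent $u$ is a limit of time-independent elements of $\cU_0$, it remains to treat the case $u\in\cU_0$. The last assertion is then clear.

Let $u\in\cU_0$, $\psi=\psi_u$, and fix $z\in\cO$. The function $\kappa(r)=K(Y^u_r(z))$ is smooth with bounded derivatives, and the group property of the flow gives $\psi(Y^u_r(z))=\Psi[\kappa(r+\cdot)]$. By \eqref{lip}, this is the limit in $L^1(S)$, locally uniformly in $r$, of the solutions of \eqref{fp} obtained by cutting off $\kappa$ in the remote past. Hence it solves \eqref{fp} on $\R\times S$. By parabolic regularity and the maximum principle it is smooth, positive, and bounded uniformly in $z$.

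Let $\phi$ be a test function as in \eqref{weaksmol}. We set $m(z)=\int_S\psi\phi\ud n$, and we denote by $\dot m(z)$ the inner integral in \eqref{weaksmol}. Equation \eqref{fp} gives
\begin{equation*}
m(Y^u_1(z))-m(z)=\int_0^1\dot m(Y^u_r(z))\ud r .
\end{equation*}
Integrating over $\cO$ and using that the flow preserves the measure, we obtain \eqref{weaksmol}. Similarly, the bounded function $\mathcal E=\int_S\psi\log\psi\ud n$ satisfies along each trajectory
\begin{equation*}
\frac{\mathrm d\mathcal E}{\mathrm dr}=-\int_S\frac{|\nabla_n\psi|^2}\psi\ud n+\int_Sb_\kappa\cdot\nabla_n\psi\ud n\leq-2\int_S|\nabla_n\sqrt\psi|^2\ud n+\frac12|\kappa|^2 .
\end{equation*}
Integration over $(0,1)\times\cO$ gives \eqref{fisher}.
\end{proof}

\section{Existence of approximate solutions}\label{approx}

We project the momentum equation on the eigenfunctions of the Stokes operator and keep the kinetic equation exact. This scheme was used in \cite{BCIP14} for the initial value problem of the FENE model. Set $\widetilde f=f+\nu\Delta U$. We look for $u_k=U+v_k$, where $v_k$ is periodic with values in $H_k$, such that
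\begin{equation}\label{galerkin}
\partial_tv_k+\nu Av_k=P_k\bigl(\widetilde f-u_k\cdot\nabla u_k+G\dive Q_k\bigr),\qquad Q_k=Q(\psi_{u_k}).
\end{equation}
From now on, $C$ stands for constants which may depend on the data but not on $k$.

\begin{proposition}\label{propapprox}
For every $k$, equation \eqref{galerkin} has a solution $v_k\in W^{1,1}(\T;H_k)$, which can be chosen independent of time if $f$ is. These solutions satisfy
\begin{equation}\label{bounds}
\|v_k\|_{L^2(\T;V)}+\|v_k\|_{L^\infty(\T;H)}+\|\partial_tv_k\|_{L^{4/3}(\T;V')}\leq C .
\end{equation}
\end{proposition}

\begin{proof}
For $v\in L^2(\T;H_k)$ we write $u=U+v$ and
\begin{equation*}
\mathcal F(v)=\cR P_k\bigl(\widetilde f-u\cdot\nabla u+G\dive Q(\psi_u)\bigr).
\end{equation*}
The space $H_k$ has finite dimension. By Proposition \ref{propdens}, the argument of $\cR$ is therefore a continuous function of $v$ with values in $L^1(\T;H_k)$, and it is bounded on bounded sets. The operator $\cR$ maps $L^1(\T;H_k)$ to $W^{1,1}(\T;H_k)$, so $\mathcal F$ is a continuous compact map of $L^2(\T;H_k)$ into itself. If $f$ is independent of time, then $\mathcal F$ preserves the subspace of constant functions, and we work in this subspace.

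Suppose that $v=\vartheta\mathcal F(v)$ with $\vartheta\in[0,1]$. We take the scalar product of the corresponding equation with $v$. Using $\int_\Omega(u\cdot\nabla v)\cdot v=0$, relation \eqref{hopf} and $|Q|\leq1$, we get
\begin{equation*}
\frac12\ddt\|v\|_{L^2}^2+\frac\nu2\|\nabla v\|_{L^2}^2\leq\bigl(\|\widetilde f-U\cdot\nabla U\|_{V'}+|G|\,|\Omega|^{1/2}\bigr)\|\nabla v\|_{L^2} .
\end{equation*}
Integration over a period bounds $v$ in $L^2(\T;V)$, uniformly in $\vartheta$ and $k$. Schaefer's fixed point theorem then provides a solution $v_k$ of \eqref{galerkin}.

By the Poincar\'e inequality there is a time at which $\|v_k\|_{L^2}\leq C$. Integrating the energy inequality from this time gives the bound in $L^\infty(\T;H)$. Finally,
\begin{equation*}
\|u_k\cdot\nabla u_k\|_{V'}\leq\|u_k\|_{L^4}^2\leq\|u_k\|_{L^2}^{1/2}\|u_k\|_{L^6}^{3/2},
\end{equation*}
and the bound on $\partial_tv_k$ follows from \eqref{galerkin}.
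\end{proof}

\section{Compactness of the stress and end of the proof}\label{compact}

By \eqref{bounds} and the Aubin-Lions lemma we may assume, after extracting a subsequence, that
\begin{gather*}
v_k\rightharpoonup v\quad\text{in }L^2(\T;V),\qquad v_k\to v\quad\text{in }L^2(\T;H),\\
Q_k\rightharpoonup\overline Q\quad\text{in }L^2(\cO),
\end{gather*}
with $v\in L^\infty(\T;H)$. We set $u=U+v$. Our task is to prove that $\overline Q=Q(\psi_u)$.

In the periodic three-dimensional case we cannot use $v_k-v$ as a test function. Following Lions and Masmoudi \cite{LM07}, we separate the part of the velocity created by the stress from the part created by convection. We write $v_k=a_k-y_k+w_k$, where
\begin{gather*}
a_k=\cR P_k(\widetilde f+G\dive\overline Q),\qquad y_k=\cR P_k(u_k\cdot\nabla u_k),\\
w_k=G\,\cR P_k\dive(Q_k-\overline Q).
\end{gather*}

\paragraph{\large The convective part.} We show first that all the oscillations of $\nabla u_k$ are carried by $w_k$.

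\begin{lemma}\label{convective}
We have $w_k\rightharpoonup0$ in $L^2(\T;V)$ and $\nabla(u_k-w_k)\to\nabla u$ in $L^1(\cO)$.
\end{lemma}

\begin{proof}
Since $P_k$ converges strongly to the identity on $V$ and on $V'$, the sequence $a_k$ converges strongly in $L^2(\T;V)$, and $w_k$ converges weakly to zero in this space. As $\partial_tw_k$ is bounded in $L^2(\T;V')$, we also have $w_k\to0$ in $L^2(\T;H)$. Hence $y_k=a_k+w_k-v_k$ converges in $L^2(\T;H)$.

We claim that $A^{5/8}y_k$ is bounded in $L^1(\T;H)$. Let $\varphi\in H_k$ and $\varphi_s=A^{5/8}e^{-\nu sA}\varphi$. The Sobolev inequality and the spectral theorem give, for some $c>0$,
\begin{equation*}
\|\varphi_s\|_{L^3}\leq C\|\varphi_s\|_{L^2}^{1/2}\|A^{1/2}\varphi_s\|_{L^2}^{1/2}\leq Cs^{-7/8}e^{-cs}\|\varphi\|_{L^2} .
\end{equation*}
By duality,
\begin{equation*}
\|A^{5/8}e^{-\nu sA}P_kh\|_{L^2}\leq Cs^{-7/8}e^{-cs}\|h\|_{L^{3/2}} .
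\end{equation*}
The factor on the right is integrable on $(0,\infty)$, and $\|u_k\cdot\nabla u_k\|_{L^{3/2}}\leq\|u_k\|_{L^6}\|\nabla u_k\|_{L^2}$ is bounded in $L^1(\T)$. The claim follows from \eqref{resolvent}.

The interpolation inequality
\begin{equation*}
\|y\|_{L^1(\T;V)}\leq\|y\|_{L^1(\T;H)}^{1/5}\|A^{5/8}y\|_{L^1(\T;H)}^{4/5}
\end{equation*}
now shows that $y_k$ is a Cauchy sequence in $L^1(\T;V)$. Thus $v_k-w_k=a_k-y_k$ converges in $L^1(\T;V)$, and its limit can only be $v$.
\end{proof}

\paragraph{\large The elastic part.} This is the only place where condition \eqref{cond} is used.

\begin{proposition}\label{propcomp}
We have $Q_k\to Q(\psi_u)$ in $L^2(\cO)$.
\end{proposition}

\begin{proof}
We compare $\psi_{u_k}$ with a density which follows the same trajectories but does not feel the gradient of $w_k$:
\begin{equation*}
K_k=\kappa(u_k-w_k),\qquad\widetilde\psi_k=\Psi(u_k,K_k),\qquad\widetilde Q_k=Q(\widetilde\psi_k).
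\end{equation*}
Relation \eqref{key} gives
\begin{equation}\label{compare}
\|\psi_{u_k}-\widetilde\psi_k\|_{L^2(\cO;L^1(S))}\leq\frac85\|\nabla w_k\|_{L^2(\cO)} .
\end{equation}

Let $K=\kappa(u)$. By Lemma \ref{convective} we have $K_k\to K$ in $L^1(\cO)$. Lemma \ref{flow} then implies that $K_k\circ Y^{u_k}\to K\circ Y^u$ in $L^1((-R,0)\times\cO)$ for every $R$. We apply \eqref{lone} with $\kappa_1(r)=K(Y^u_r(z))$ and $\kappa_2(r)=K_k(Y^{u_k}_r(z))$. The exponential factor is independent of $k$ and finite for almost every $z$, so the last term of \eqref{lone} tends to zero in measure on $\cO$. Since $\rho(R)\to0$ as $R\to\infty$, we deduce that $\widetilde Q_k\to Q(\psi_u)$ in measure. These functions are uniformly bounded, hence
\begin{equation}\label{tildeconv}
\widetilde Q_k\to Q(\psi_u)\quad\text{in }L^2(\cO).
\end{equation}

We now multiply the equation of $w_k$ by $w_k$ and integrate over a period:
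\begin{equation}\label{energyw}
\nu\|\nabla w_k\|_{L^2(\cO)}^2=-G\int_\cO(Q_k-\widetilde Q_k):\nabla w_k-G\int_\cO(\widetilde Q_k-\overline Q):\nabla w_k .
\end{equation}
The last integral tends to zero, by \eqref{tildeconv} and because $\nabla w_k\rightharpoonup0$. To bound the first one, let $\Sigma_k$ be the symmetric part of $\nabla w_k$. The oscillation of $n\cdot\Sigma_kn$ on $S$ is the difference of the extreme eigenvalues of $\Sigma_k$, so it is at most $\sqrt2|\Sigma_k|$. Since $\psi_{u_k}-\widetilde\psi_k$ has zero mean,
\begin{equation*}
|(Q_k-\widetilde Q_k):\nabla w_k|=\Bigl|\int_S(n\cdot\Sigma_kn)(\psi_{u_k}-\widetilde\psi_k)\ud n\Bigr|\leq\frac{|\Sigma_k|}{\sqrt2}\|\psi_{u_k}-\widetilde\psi_k\|_{L^1(S)} .
\end{equation*}
As $w_k$ takes its values in $V$, we have $\|\Sigma_k\|_{L^2(\cO)}=\|\nabla w_k\|_{L^2(\cO)}/\sqrt2$. Using \eqref{compare} in \eqref{energyw}, we arrive at
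\begin{equation*}
\Bigl(\nu-\frac45|G|\Bigr)\limsup_{k\to\infty}\|\nabla w_k\|_{L^2(\cO)}^2\leq0 .
\end{equation*}
Since $|G|\leq\nu$, it follows that $\nabla w_k\to0$ in $L^2(\cO)$. We conclude with \eqref{compare} and \eqref{tildeconv}.
\end{proof}

\paragraph{\large End of the proof.} Let $\varphi\in C^1(\T;V)$. We test \eqref{galerkin} with $P_k\varphi$, which converges to $\varphi$ in $C^1(\T;V)$. The linear terms pass to the limit, and so does the stress by Proposition \ref{propcomp}. The sequence $u_k$ converges in $L^2(\T;L^2)$ and is bounded in $L^2(\T;L^6)$, so it converges in $L^2(\T;L^3)$. Since $\nabla u_k\rightharpoonup\nabla u$ in $L^2(\cO)$ and $P_k\varphi\to\varphi$ in $L^\infty(\T;L^6)$, the convective term passes to the limit as well. Thus $(u,\psi_u)$ satisfies \eqref{weakns}.

By construction $\psi_u$ takes its values in $\cP$. By Proposition \ref{propdens} it satisfies \eqref{weaksmol}, and $\sqrt{\psi_u}\in L^2(\cO;H^1(S))$. This proves Theorem \ref{thper}. If $f$ does not depend on time, we choose the $v_k$ independent of time. Then $u$ and $\psi_u$ are independent of time too, which proves Theorem \ref{thsteady}.\qed

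\section{Final remarks}

Our first comment concerns condition \eqref{cond}. We have not optimized its constant, but the argument cannot do without a condition of this kind. Applied to constant histories, inequality \eqref{lip} shows that under \eqref{cond} the total stress of a homogeneous flow is a monotone function of the velocity gradient along rank-one directions. Otto and Tzavaras \cite{OT08} showed that this monotonicity fails for some values of the parameters. We do not know whether steady solutions exist for every force when $G/(\nu D_r)$ is large. Our results also do not cover the variant of the model which includes the viscous stress of the rods, and we make no claim of uniqueness.

Our second comment concerns the hypotheses of Theorem \ref{thmix}. The densities must be even. In a strong uniaxial extension the drift has two wells, at opposite points of the sphere, and the time needed to pass from one to the other tends to infinity with the extension rate. An even density gives the same mass to the two wells and does not see this slow mode. The form of the drift matters as well, since a general vector field may have several wells on the projective space. Identity \eqref{mobius} is what prevents a velocity gradient from producing such a trap, however large it is and however fast it varies.

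\end{document}
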